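# A short proof of the Ishida–LeBrun theorem on spin 4-manifolds without Einstein metrics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ishida and LeBrun found simply connected spin 4-manifolds that satisfy the strict Hitchin–Thorpe inequality but admit no Einstein metric. We give a simpler proof of their theorem at full strength. The Weyl curvature estimate is derived in a few lines from one solution of the ordinary Seiberg–Witten equations. The examples are connected sums of Kähler surfaces, so no symplectic topology is needed.

## 1. Introduction

Write $\chi$ for the Euler characteristic and $\tau$ for the signature. All 4-manifolds are closed and oriented.

**Theorem A** (Ishida–LeBrun [IL1, Theorem 9]). *For every $n\ge4$, the topological spin manifold*
$$nK3\,\#\,(n+1)(S^2\times S^2)$$
*has infinitely many pairwise non-diffeomorphic smooth structures that admit no Einstein metric. It has $\chi=24n+4$ and $\tau=-16n$, so it satisfies the strict Hitchin–Thorpe inequality $2\chi>3|\tau|$.*

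### Previous work

The proof in [IL1] applies Bauer's connected sum theorem [B] to a sum of three symplectic manifolds. One summand comes from Gompf's symplectic surgery constructions [G], and its Seiberg–Witten invariant is computed by Taubes's theorem [T]. Einstein metrics are then excluded by quoting an $L^2$ estimate of LeBrun for the scalar and self-dual Weyl curvatures. LeBrun's 2026 survey [L5, §7] treats spin examples by the same three-summand scheme.

The $L^2$ estimate sharpens an earlier one from [L1]. I know of three proofs of it.

- LeBrun [L2] proves an $L^3$ estimate and converts it by solving a Yamabe-type problem.
- LeBrun's simplified proof [L3, L4] uses solutions of a family of conformally rescaled Seiberg–Witten equations, together with Hölder's inequality.
- Furuta and Matsuo [FM] introduce new perturbed equations, for which they prove compactness and invariance.

### What is new

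The theorem is not new. I also keep two ideas of Ishida and LeBrun: using three summands, and distinguishing logarithmic transforms by divisibility. There are two simplifications.

1. **A direct proof of the curvature estimate (§2).** Like LeBrun, we combine the Weitzenböck formulas for spinors and for self-dual 2-forms. The proofs above apply the second formula to the quadratic expression $\sigma(\Phi)$. We apply it to $\sigma(\Phi)/|\Phi|$. The two formulas then have the same homogeneity, and the $L^2$ estimate follows at once. No conformal change, auxiliary equation or $L^3$ estimate is needed.

2. **Kähler summands (§§3–4).** Gompf's infinite family is replaced by one algebraic surface, the resolved $\mathbb Z/3$ quotient of a complete intersection. An elliptic summand carries the dependence on $n$. This removes both Gompf's construction and Taubes's theorem from the proof.

Section 5 is not needed for Theorem A. It shows that the same estimate also gives the general obstruction theorem of [IL1].

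### Quoted results

A class $a\in H^2(M;\mathbb Z)$ is a *monopole class* if it is the first Chern class of a spin$^c$ structure whose Seiberg–Witten equations have a solution for every metric. Apart from textbook facts about curvature and complex surfaces, the proof of Theorem A uses the following three results.

**Freedman** [F]. Simply connected smooth 4-manifolds with even indefinite intersection forms of the same rank and signature are homeomorphic.

**Witten** [W; M, Chapter 7]. The canonical spin$^c$ structure of a Kähler surface with $b_+>1$ has Seiberg–Witten invariant $\pm1$.

**Bauer** [B, Theorem 1.1 and §4]. Let $r=2$ or $3$. Let $Z_1,\dots,Z_r$ be simply connected almost complex 4-manifolds with $b_+\equiv3\pmod 4$ whose canonical spin$^c$ structures have odd Seiberg–Witten invariant. Then, for every choice of signs, the spin$^c$ structure on $Z_1\#\cdots\#Z_r$ with first Chern class
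$$\pm c_1(Z_1)\pm\dots\pm c_1(Z_r)$$
has nonzero Bauer–Furuta invariant. In particular this class is a monopole class (see [BF] and [IL2, §3]).

The original proof relies on all three as well, with Witten's result in the stronger form due to Taubes. I have not eliminated Bauer's theorem, which remains the source of solutions of the Seiberg–Witten equations.

## 2. The curvature estimate

We use the conventions of [L4, §§2–3]. Let $(M,g)$ have scalar curvature $s$ and self-dual Weyl curvature $W_+$, viewed as a trace-free symmetric endomorphism of $\Lambda^+$. Fix a spin$^c$ structure with positive spinor bundle $V_+$ and first Chern class $a$. Let $a^+$ be the self-dual part of the harmonic representative of $a$, so that $(a^+)^2\ge a^2$. The Seiberg–Witten equations are
$$D_A\Phi=0,\qquad F_A^+=i\sigma(\Phi),\qquad\text{where }|\sigma(\Phi)|^2=\tfrac18|\Phi|^4 .$$

We recall three standard formulas. For a solution $(A,\Phi)$, the harmonic part of $iF_A^+$ is $2\pi a^+$, so
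$$32\pi^2(a^+)^2\le 8\int|F_A^+|^2=\int|\Phi|^4. \tag{1}$$
The Weitzenböck formula for $D_A$ gives
$$\int\bigl(4|\nabla_A\Phi|^2+s|\Phi|^2+|\Phi|^4\bigr)=0. \tag{2}$$
The Weitzenböck formula for a self-dual 2-form $\omega$ gives
$$\int\Bigl(|\nabla\omega|^2-2\langle W_+\omega,\omega\rangle+\frac s3|\omega|^2\Bigr)=\|d\omega\|^2+\|d^*\omega\|^2\ge0. \tag{3}$$
By density, (3) holds for all $\omega$ of Sobolev class $W^{1,2}$, and in particular for Lipschitz $\omega$.

**Lemma 1.** *For any spin$^c$ connection $\nabla_A$ and any smooth section $\Phi$ of $V_+$, there is a Lipschitz self-dual 2-form $\omega$ with*
$$|\omega|=|\Phi|,\qquad |\nabla\omega|\le2|\nabla_A\Phi|\quad\text{almost everywhere}.$$

*Proof.* Model the fibres of $V_+$ and $\Lambda^+$ isometrically on $\mathbb H$ and $\operatorname{Im}\mathbb H$. The structure group $U(2)=Sp(1)\cdot U(1)$ acts on them by $q\mapsto\lambda qe^{\mathbf i\theta}$ and $\xi\mapsto\lambda\xi\bar\lambda$. Consider the cone on the Hopf map,
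$$h(q)=\frac{q\,\mathbf i\,\bar q}{|q|},\qquad h(0)=0.$$
It is equivariant, positively homogeneous of degree one, and satisfies $|h(q)|=|q|$. At $q=1$,
$$dh(v_0+v_1\mathbf i+v_2\mathbf j+v_3\mathbf k)=v_0\mathbf i+2v_3\mathbf j-2v_2\mathbf k .$$
By equivariance and homogeneity, $dh$ has operator norm $2$ at every $q\neq0$. Hence $h$ is Lipschitz.

By equivariance, $h$ defines a fibrewise map $V_+\to\Lambda^+$ that commutes with parallel transport. Put $\omega=h(\Phi)$. Where $\Phi\ne0$ we have $\nabla\omega=dh(\nabla_A\Phi)$, which gives the bound. On its zero set, a Lipschitz section has zero derivative almost everywhere. ∎

**Proposition 2** (LeBrun's estimate). *If the Seiberg–Witten equations have a solution for the metric $g$, then*
$$32\pi^2(a^+)^2\le\int\Bigl(\frac{s^2}2+24|W_+|^2\Bigr). \tag{4}$$
*If moreover $g$ is Einstein, then*
$$(a^+)^2\le\tfrac32\,(2\chi+3\tau)(M). \tag{5}$$

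*Proof.* Put $w=\sqrt{8/3}\,|W_+|$ and $u=w-\frac23s$. Since $W_+$ is a trace-free symmetric $3\times3$ matrix, its eigenvalues have absolute value at most $w/2$. Applying (3) to the form in Lemma 1 gives
$$\int4|\nabla_A\Phi|^2\ \ge\ \int|\nabla\omega|^2\ \ge\ -\int\Bigl(w+\frac s3\Bigr)|\Phi|^2 .$$
Substituting this into (2) gives $\int|\Phi|^4\le\int u|\Phi|^2$. Equivalently,
$$\int|\Phi|^4\le\int u^2-\int\bigl(u-|\Phi|^2\bigr)^2. \tag{6}$$
Since $9w^2=24|W_+|^2$, we have the pointwise identity
$$u^2=\frac{s^2}2+24|W_+|^2-\frac1{18}(s+12w)^2. \tag{7}$$
Now (1), (6) and (7) give (4). For an Einstein metric, the Gauss–Bonnet and signature formulas say that the right side of (4) equals $48\pi^2(2\chi+3\tau)$. This gives (5). ∎

## 3. An algebraic surface

The construction below uses the classical method of Godeaux, applied to an action with isolated fixed points.

**Lemma 3.** *There is a simply connected spin projective surface $X$ with*
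$$c_1^2=16,\qquad\chi=56,\qquad\tau=-32,\qquad b_+=11.$$

*Proof.* Let $\zeta=e^{2\pi i/3}$. The automorphism
$$\gamma[x:y_0:y_1:z_0:z_1]=[\zeta x:\zeta^2y_0:\zeta^2y_1:z_0:z_1]$$
of $\mathbb{CP}^4$ preserves the Fermat cubic threefold
$$Y=\{x^3+y_0^3+y_1^3+z_0^3+z_1^3=0\}.$$
Its fixed points on $Y$ are the three points of $P=Y\cap\{x=y_0=y_1=0\}$ and the three points of $P'=Y\cap\{x=z_0=z_1=0\}$. Let $G$ be a general quartic form with $G(\zeta x,\zeta^2y,z)=\zeta^2G(x,y,z)$, and put $S=Y\cap\{G=0\}$.

*Smoothness and fixed points.* Every such quartic vanishes on $P$. The monomials $y_j^4$ and $x^2z_j^2$ are such quartics, so the base locus on $Y$ is exactly $P$. Hence $S$ misses $P'$, and by Bertini's theorem it is smooth away from $P$.

At a point of $P$ we have $z_0z_1\ne0$. In the chart $z_0=1$, the functions $x,y_0,y_1$ are local coordinates on $Y$ there. The transformation rule for $G$ makes $dG$ at this point a combination of $dy_0$ and $dy_1$. This combination is nonzero for general $G$, because the monomial $y_0z_0^3$ is allowed. So $S$ is smooth at the point, and $\gamma$ acts on its tangent plane with eigenvalues $\zeta,\zeta^2$.

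Thus the singularities of $S/\langle\gamma\rangle$ are three rational double points of type $A_2$. Let $X$ be the minimal resolution. It replaces each singular point by a chain of two $(-2)$-spheres, and it is crepant [BHPV, Chapter III].

Since $S$ is a smooth complete intersection of type $(3,4)$, it is simply connected and $K_S=\mathcal O(2)$. Its hyperplane class satisfies $H^2=12$, and
$$c(S)=\frac{(1+H)^5}{(1+3H)(1+4H)}=1-2H+12H^2 .$$
So $\chi(S)=144$, and
$$\chi(X)=\frac{144-3}{3}+3\cdot3=56 .$$

*Fundamental group.* The complement of the exceptional curves in $X$ is $(S\setminus P)/\langle\gamma\rangle$. Its fundamental group is $\mathbb Z/3$ and surjects onto $\pi_1(X)$. A generator lies in the link of a singular point, and that link bounds a simply connected plumbing in $X$. Hence $\pi_1(X)=1$.

*Canonical class.* Represent $H$ by the divisor $\{z_0=0\}$, which is invariant and misses $P$. Let $\Omega$ be a holomorphic 2-form on $S$ with divisor $2H$. Then $\gamma^*\Omega$ is a constant multiple of $\Omega$. Evaluating at a point of $P$ shows that the constant is $\zeta\cdot\zeta^2=1$, so $\Omega$ descends to the quotient. As the resolution is crepant, $K_X=2C$ with $C=H/\langle\gamma\rangle$, and $C^2=12/3=4$.

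Therefore $X$ is spin and $c_1^2(X)=16$. Finally, $c_1^2=2\chi+3\tau$ gives $\tau=-32$, and $b_2=54$ gives $b_+=11$. ∎

## 4. Proof of Theorem A

For $m\ge1$, let $E(2m)$ be a simply connected minimal elliptic surface with $\chi=24m$ and no multiple fibres. For odd $p\ge1$, let $E(2m)_p$ be the result of one logarithmic transform of order $p$, with $E(2m)_1=E(2m)$. This is a simply connected Kähler surface with
$$\chi=24m,\qquad\tau=-16m,\qquad b_+=4m-1,\qquad c_1=-\bigl((2m-1)p-1\bigr)f .$$
Here $f$ is a nonzero integral class with $f^2=0$, and $pf$ is the fibre class. See [GS, §3.3] and [BHPV]. The coefficient of $f$ in $c_1$ is even, so the surface is spin.

Fix $n\ge4$. For odd $p\ge3$, put
$$M_p=X\,\#\,E(2n-6)\,\#\,E(2)_p .$$

**Homeomorphism type.** The manifold $M_p$ is simply connected and spin, with
$$\chi=56+24(n-3)+24-4=24n+4,$$
$$\tau=-32-16(n-3)-16=-16n.$$
By Freedman's theorem it is homeomorphic to $nK3\#(n+1)(S^2\times S^2)$. Moreover $2\chi-3|\tau|=2\chi+3\tau=8>0$.

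**No Einstein metric.** All three summands are Kähler with $b_+\equiv3\pmod4$. By the theorems of Witten and Bauer,
$$a_p=c_1(X)+c_1(E(2n-6))+c_1(E(2)_p),$$
$$a_p'=c_1(X)+c_1(E(2n-6))-c_1(E(2)_p)$$
are monopole classes of $M_p$. Both have square $16$. An Einstein metric on $M_p$ would give, by (5),
$$16=a_p^2\le(a_p^+)^2\le\tfrac32\cdot8=12,$$
which is false.

**Infinitely many smooth structures.** A simply connected 4-manifold $M$ has only finitely many monopole classes of square $16$, by Witten's finiteness argument [W]. Indeed, fix one metric on $M$. The harmonic representative of such a class $a$ has squared $L^2$ norm $2(a^+)^2-16$, which is bounded by (4). A bounded subset of the lattice $H^2(M;\mathbb Z)$ is finite.

The nonzero differences of these classes therefore have bounded divisibility, with a bound depending only on $M$. On $M_p$, the difference
$$a_p'-a_p=2(p-1)f$$
is nonzero and divisible by $2(p-1)$. Any diffeomorphism between two of the $M_p$ preserves orientation, since $\tau\neq0$, and so preserves monopole classes. Hence each diffeomorphism type occurs for only finitely many $p$. This proves Theorem A. ∎

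## 5. The general obstruction

The non-spin connected sums in [IL1] are handled by the following result. It concerns arbitrary symplectic manifolds, so here we do use Taubes's theorem [T]: the canonical spin$^c$ structure of a symplectic 4-manifold with $b_+>1$ has Seiberg–Witten invariant $\pm1$.

**Theorem B** [IL1, Theorem 7]. *Let $r=2$ or $3$, and let $Z_1,\dots,Z_r$ be simply connected symplectic 4-manifolds with $b_+\equiv3\pmod4$. Put $c=\sum c_1^2(Z_i)$. If $k\ge0$ and $k+4(r-1)\ge c/3$, then*
$$M=Z_1\#\cdots\#Z_r\#k\overline{\mathbb{CP}}{}^2$$
*admits no Einstein metric.*

*Proof.* Suppose $g$ is Einstein. By the Hitchin–Thorpe inequality and the hypothesis,
$$0\le(2\chi+3\tau)(M)=c-k-4(r-1)\le\tfrac23c .$$
In particular $c>0$.

Let $\alpha=\sum c_1(Z_i)$, and let $e_1,\dots,e_k$ be the exceptional classes. Each class $c_1(Z_1)+\sum\pm e_j$ is the first Chern class of a symplectic form on $Z_1\#k\overline{\mathbb{CP}}{}^2$. By the theorems of Taubes and Bauer, each $a=\alpha+\sum\pm e_j$ is a monopole class of $M$. The average of $(a^+)^2$ over all choices of signs is
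$$(\alpha^+)^2+\sum(e_j^+)^2\ \ge\ \alpha^2=c .$$
So for some choice of signs, $(a^+)^2\ge c\ge\frac32(2\chi+3\tau)$. For this choice, equality holds in (5) and $a^+\ne0$.

The squares subtracted in (6) and (7) must then vanish. Thus $|\Phi|^2=u=-\frac34s$, which is constant because $g$ is Einstein, and nonzero by (1). So $V_+$ has a nowhere vanishing section, and
$$0=4c_2(V_+)=a^2-(2\chi+3\tau)(M)=4(r-1).$$
This is a contradiction. ∎
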